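\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\pp}{\noindent{\em Proof. }}
\newcommand{\epf}{\hfill$\Box$\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\rsl}{\mathrm{sl}}
\newcommand{\su}{\mathrm{su}}
\newcommand{\so}{\mathrm{so}}
\newcommand{\rsp}{\mathrm{sp}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Aut}{Aut}

\title{Rigidity of Orthogonal Decompositions\\ of Compact Lie Algebras of Types ``A'' and ``C''}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
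We prove that a compact simple Lie algebra has only finitely many orthogonal decompositions into Cartan subalgebras, up to automorphisms, if and only if its type is ``A'' or ``C''. In particular, every dimension admits only finitely many inequivalent complete sets of mutually unbiased bases, and each of them can be written with algebraic coordinates.

\medskip
\noindent{\em Key words:} simple Lie algebra, fine grading, orthogonal decomposition, mutually unbiased bases
\end{abstract}

\section{Introduction}

This paper determines which compact simple Lie algebras have only finitely many orthogonal decompositions into Cartan subalgebras. The main case is $\su(n)$, where such a decomposition is the same thing as a complete set of mutually unbiased bases of $\C^n$ \cite{BSTW}. We show that, for every $n$, none of these decompositions can be deformed. We also give an explicit distance between inequivalent decompositions and a bound for their number. Type ``C'' is reduced to type ``A'', and all other types have continuous families. The complete answer is Theorem \ref{tmain}.

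The group gradings of $\rsl(n)$ were described by Bahturin and Zaicev \cite{BZ}, using the description for matrix algebras in \cite{BSZ}; for the other types see \cite{EK,DE}. They depend on discrete data only. Some of the fine gradings give rise to orthogonal decompositions, whose systematic study was begun by A.~I.~Kostrikin, I.~A.~Kostrikin and Ufnarovskii \cite{KKU} and is presented in \cite{KT}. An arbitrary orthogonal decomposition, however, comes with no group of automorphisms, so the methods used for gradings do not apply. For $n\le 5$ the decomposition of $\su(n)$ is unique \cite{KT,BWB}. In general the number of inequivalent decompositions is not bounded by a polynomial in $n$ \cite{Ka}. Particular decompositions with $n\le 16$ were shown to be isolated by computation in \cite{BGZ}. As far as we know, finiteness had not been established for general $n$.

We do not decide for which $n$ decompositions exist. The conjecture of \cite{KKU} that $n$ must be a prime power is not settled here.

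\section{Notation and elementary facts}

Let $\g$ be a compact simple Lie algebra. A Cartan subalgebra of $\g$ is an abelian subalgebra whose dimension equals the rank of $\g$. It coincides with its normalizer. An {\em orthogonal decomposition} of $\g$ is a decomposition
$$
\g=H_0\oplus H_1\oplus\cdots\oplus H_r
$$
into Cartan subalgebras which are pairwise orthogonal for the Killing form. Two decompositions are {\em equivalent} if an automorphism of $\g$ takes one to the other, up to the numbering of components. The same definitions apply to a complex simple Lie algebra. There we call a decomposition {\em unitary} if it is the complexification of a decomposition of a compact form.

\begin{lemma}\label{lfinite}
The automorphisms of $\g$ which preserve each of two orthogonal Cartan subalgebras $H$ and $H'$ form a finite group.
\end{lemma}

\pp They form a closed subgroup of the compact group $\Aut\g$. Its Lie algebra is the intersection of the normalizers of $H$ and $H'$, which is $H\cap H'=0$.\epf

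Let $n\ge 2$ and $M_n=M_n(\C)$. We use the inner products $\ip{x}{y}=x^*y$ on $\C^n$ and $\ip{X}{Y}=\tr X^*Y$ on $M_n$. The resulting norm on $M_n$ is unchanged under multiplication by unitary matrices and satisfies $\|XY\|\le\|X\|\,\|Y\|$.

A Cartan subalgebra of $\rsl(n)$ is the traceless part of the span of $n$ pairwise orthogonal idempotents of rank one. For idempotents $P,Q$ of rank one we have
$$
\tr\Bigl(P-\frac1nI\Bigr)\Bigl(Q-\frac1nI\Bigr)=\tr PQ-\frac1n .
$$
An orthogonal decomposition of $\rsl(n)$ is therefore given by idempotents $P_{ai}$ of rank one, $0\le a\le n$, $1\le i\le n$, such that
\begin{equation}\label{esys}
P_{ai}P_{aj}=0\quad(i\ne j),\qquad \tr P_{ai}P_{bj}=\frac1n\quad(a\ne b).
\end{equation}
We call such a family a {\em system}. Note that $\sum_iP_{ai}=I$ for each $a$. Conjugacy of systems always means simultaneous conjugacy which preserves the numbering.

The decompositions of $\su(n)$ correspond to {\em Hermitian} systems, in which $P_{ai}=v_{ai}v_{ai}^*$ for unit vectors $v_{ai}$. In this case (\ref{esys}) says that we have $n+1$ orthonormal bases with $|\ip{v_{ai}}{v_{bj}}|^2=1/n$ for $a\ne b$. This is the definition of a {\em complete set of mutually unbiased bases}.

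Given a Hermitian system, let $D_a$ be the complex span of $P_{a1},\ldots,P_{an}$. The orthogonal projection of $M_n$ onto $D_a$ is
$$
E_a(X)=\sum_i\tr(P_{ai}X)\,P_{ai}.
$$
The following identity is standard.

\begin{lemma}\label{lsum}
For all $X\in M_n$ we have $\sum_{a=0}^nE_a(X)=X+(\tr X)I$.
\end{lemma}

\pp The space $M_n$ is the orthogonal sum of $\C I$ and the $n+1$ spaces $D_a\cap\rsl(n)$. Hence the left side equals $X$ when $\tr X=0$, and it equals $(n+1)I$ when $X=I$.\epf

\section{Decompositions obtained from gradings}

We now recall the basic examples. All of them are known; see \cite{KT}.

\subsection{Fine gradings of matrix algebras}\label{sfine}

Let $n=p^k$ with $p$ prime, and let $\ve$ be a primitive $p$th root of unity. The $\ve$-grading of $M_p$ by $\Z_p^2$ is generated by the matrix $\mathrm{diag}(\ve^{p-1},\ldots,\ve,1)$ and the cyclic permutation matrix \cite{BSZ,BZ}. Its $k$th tensor power is a grading $M_n=\bigoplus_{g\in G}\C X_g$ by $G=\Z_p^{2k}$, where each $X_g$ is a Kronecker product of monomials in these two matrices. The $X_g$ are unitary, $\tr X_g=0$ for $g\ne e$, and
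$$
X_gX_h=\beta(g,h)X_hX_g
$$
for a nondegenerate alternating bicharacter $\beta$.

We may identify $G$ with the plane $\mathbb{F}_n^2$ so that $\beta((x,y),(x',y'))=\ve^{\mathrm{Tr}(xy'-x'y)}$. Then $\beta$ is trivial on each of the $n+1$ lines $A$ through the origin. The $X_g$ with $e\ne g\in A$ span a Cartan subalgebra of $\rsl(n)$ which is stable under $*$. Its intersection with $\su(n)$ will be denoted by $H_A$. We obtain an orthogonal decomposition
$$
\su(n)=\bigoplus_AH_A .
$$

\subsection{Decompositions with a movable part}

Let $U$ be the sum of some components of an orthogonal decomposition of $\g$, with at least two components included and at least two left out. We call $U$ a {\em movable part} if $[X,U]\subset U$ for some nonzero $X\in\g$. This holds, for instance, if $U$ is a subalgebra.

\begin{proposition}\label{pmov}
If $\g$ is not of type ``A'' or ``C'', then $\g$ has an orthogonal decomposition with a movable part.
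\end{proposition}

\pp {\em Case 1: types $G_2$, $F_4$, $E_6$, $E_8$.} Put $p=2,3,3,5$, respectively. The complex algebra $L=\g\otimes\C$ has a grading by $G=\Z_p^3$, called a Jordan grading, such that $L_e=0$ and $L_C=\bigoplus_{g\in C}L_g$ is a Cartan subalgebra for every subgroup $C$ of order $p$ \cite{Al,El}.

The dual group $\widehat G$ acts on $L$. Being finite, it preserves a compact form, which we may take to be $\g$. Each $L_C$ is the fixed subalgebra of a subgroup of $\widehat G$, so it is the complexification of $L_C\cap\g$. The Killing form pairs $L_g$ only with $L_{g^{-1}}$. Hence the $p^2+p+1$ subalgebras $L_C\cap\g$ form an orthogonal decomposition. The $p+1$ components for which $C$ lies in a fixed subgroup of order $p^2$ add up to a subalgebra.

\smallskip
{\em Case 2: type $E_7$.} We use the standard $\Z_2$-grading $\g=\kk\oplus\fp$ with $\kk=\su(8)$ and $\fp\otimes\C=\Lambda^4\C^8$. The group $\mathrm{SU}(8)$ acts on $\g$ by automorphisms, and $-I$ acts trivially. Take $n=8$ in Subsection \ref{sfine}. The matrices $X_g$ lie in $\mathrm{SU}(8)$ and $X_gX_h=\pm X_{gh}$, so $G=\Z_2^6$ acts on $\g$.

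For $g\ne e$ the eigenvalues of $X_g$ are two opposite fourth roots of unity, each of multiplicity $4$. The trace of $g$ on $\fp$ is then the coefficient of $t^4$ in $(1-t^2)^4$, which is $6$. Thus the space of fixed points has dimension
$$
\dim\fp^G=(70+63\cdot 6)/64=7 .
$$

Fix one of the nine lines $A$. The matrices $X_g$, $g\in A$, have a common eigenbasis $e_x$ indexed by $x\in\widehat A\cong\mathbb{F}_2^3$, with $X_ge_x=c_g\,x(g)e_x$ and $c_g^4=1$. The group $G$ permutes the lines $\C e_x$ by translations of $x$, and all translations occur.

For a four-element set $S\subset\widehat A$, the root vector $\bigwedge_{x\in S}e_x$ is fixed by $A$ exactly when $\sum_{x\in S}x=0$, that is, when $S$ is one of the $14$ affine planes. Parallel planes give opposite roots. Nonparallel planes have two common points and give orthogonal roots. Hence $\g^A=H_A\oplus\fp^A$ is a direct sum of seven copies of $\su(2)$, one for each pair of parallel planes.

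The group $G$ preserves each copy. Some element of $G$ interchanges the two planes, so it acts on this copy as a half-turn whose axis lies in $\fp$. Therefore the fixed space of $G$ in each copy has dimension at most one. As $\dim\fp^G=7$, it has dimension exactly one. It follows that $\fp^G$, and also its orthogonal complement $H'_A$ in $\fp^A$, is a sum of seven lines taken from different copies. So both are Cartan subalgebras.

Each nontrivial character of $G$ is trivial on exactly one line $A$. This gives an orthogonal decomposition
$$
\g=\bigoplus_AH_A\ \oplus\ \fp^G\ \oplus\ \bigoplus_AH'_A ,
$$
whose first nine components add up to the subalgebra $\kk$.

\smallskip
{\em Case 3: $\g=\so(N)$, $N\ge7$.} Let $N'$ be the even one of the numbers $N$ and $N+1$. A one-factorization of a complete graph is a partition of its edges into perfect matchings. Since $N'\ge8$, the one-factorization on $\{1,2,3,4\}$ extends to a one-factorization on $\{1,\ldots,N'\}$ \cite{Cr,MR}.

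To each matching assign the span of the matrices $e_{ij}-e_{ji}$, where the $e_{ij}$ are matrix units and $\{i,j\}$ runs over its edges with $i,j\le N$. These spans are abelian of dimension $\lfloor N/2\rfloor$, and they form an orthogonal decomposition. Let $U$ be the sum of the three components whose matchings contain the edges on $\{1,2,3,4\}$. Then $U$ is the sum of $\so(4)$ and a subspace commuting with $\so(4)$. Hence $[\so(4),U]\subset U$.\epf

\section{Flip operators. General results}

In this section we fix an arbitrary Hermitian system in $M_n$. When two indices $a\ne b$ are given, we write $P_i=P_{ai}$ and $Q_j=P_{bj}$. By (\ref{esys}),
$$
\ip{P_iQ_j}{P_kQ_l}=\tr(Q_jP_iP_kQ_l)=\frac1n\,\delta_{ik}\delta_{jl}.
$$
So the matrices $\sqrt n\,P_iQ_j$ form an orthonormal basis of $M_n$, and so do the matrices $\sqrt n\,Q_jP_i$. Every $X\in M_n$ has the two expansions
\begin{equation}\label{eexp}
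X=n\sum_{i,j}\tr(Q_jP_iX)\,P_iQ_j=n\sum_{i,j}\tr(P_iQ_jX)\,Q_jP_i .
\end{equation}
We define the {\em flip} $\sigma_{ab}:M_n\to M_n$ as the linear map with
$$
\sigma_{ab}(P_iQ_j)=Q_jP_i .
$$
It takes an orthonormal basis to an orthonormal basis, so it is a unitary operator.

\begin{lemma}\label{lfix}
If $\tr(Y[P_i,Q_j])=0$ for all $i,j$, then $\sigma_{ab}(Y)=Y$.
\end{lemma}

\pp Applying $\sigma_{ab}$ to the first expansion of $Y$ in (\ref{eexp}) gives the second.\epf

The condition in Lemma \ref{lfix} is the familiar linearized condition for two bases to remain unbiased \cite{Ni,TZ}. A single pair of bases can often be deformed. What prevents this for a complete set is the following relation among the flips.

\begin{proposition}\label{pflip}
For every $a$ we have $\displaystyle\sum_{b\ne a}\sigma_{ab}=nE_a$.
\end{proposition}

\pp By (\ref{eexp}),
$$
\sigma_{ab}(X)=n\sum_{i,j}\tr(Q_jP_iX)\,Q_jP_i=n\sum_iE_b(P_iX)\,P_i .
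$$
Put $x_i=\tr(P_iX)$. Then $E_a(P_iX)=x_iP_i$, and Lemma \ref{lsum} gives
$$
\sum_{b\ne a}E_b(P_iX)=P_iX+x_iI-x_iP_i .
$$
Multiplying on the right by $P_i$ we obtain $P_iXP_i=x_iP_i$. Summation over $i$ completes the proof.\epf

We now add up the conditions coming from the separate pairs and obtain a strict contraction. In spirit this resembles Garland's method for the vanishing of cohomology \cite{Ga}.

\begin{proposition}\label{pest}
Suppose $X_0,\ldots,X_n\in M_n$ satisfy
\begin{equation}\label{egauge}
E_a(X_a)=0\ \mbox{ for all }a,\qquad \sum_aX_a=0 .
\end{equation}
Put $\Delta_{ab}=\sigma_{ab}(X_a-X_b)-(X_a-X_b)$. Then
$$
\max_a\|X_a\|\le n\max_{a\ne b}\|\Delta_{ab}\| .
$$
\end{proposition}

\pp Choose $a$ with $\|X_a\|$ maximal. By Proposition \ref{pflip} and (\ref{egauge}),
$$
\sum_{b\ne a}\sigma_{ab}(X_a)=0,\qquad \sum_{b\ne a}(X_a-X_b)=(n+1)X_a .
$$
Therefore
$$
(n+1)X_a=-\sum_{b\ne a}\sigma_{ab}(X_b)-\sum_{b\ne a}\Delta_{ab}.
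$$
Each sum on the right has $n$ terms, and the flips are unitary. Hence
$$
(n+1)\|X_a\|\le n\|X_a\|+n\max_{b\ne a}\|\Delta_{ab}\|,
$$
as required.\epf

\section{Type ``A''}

\begin{theorem}\label{tsep}
Let $\{v_{ai}\}$ and $\{v'_{ai}\}$ be complete sets of mutually unbiased bases of $\C^n$ such that
$$
\sum_{a,i}\|v'_{ai}-v_{ai}\|^2<\frac1{64n^3}.
$$
Then their Hermitian systems are conjugate by a unitary matrix.
\end{theorem}

\pp The symbols $D_a$, $E_a$, $\sigma_{ab}$ refer to the first set. Let $U_a$ be the unitary matrix with $U_av_{ai}=v'_{ai}$ for all $i$. The sum in the hypothesis equals
\begin{equation}\label{edist}
\sum_a\|U_a-I\|^2=\sum_a(2n-2\,\mathrm{Re}\tr U_a).
\end{equation}
We may replace each $U_a$ by $VU_ad_a$, where $V$ is a unitary matrix independent of $a$ and $d_a\in D_a$ is unitary. This replaces the second system by a conjugate one. By compactness we can make (\ref{edist}) minimal under these replacements. Then
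\begin{equation}\label{esmall}
\delta:=\max_a\|U_a-I\|<\frac1{8n^{3/2}} ,
\end{equation}
and it suffices to prove that $\delta=0$.

Write $U_a=I+X_a+R_a$, where
$$
X_a=\tfrac12(U_a-U_a^*),\qquad R_a=-\tfrac12(U_a-I)^*(U_a-I).
$$
The matrix $X_a$ is skew-Hermitian, $R_a$ is Hermitian, and $\|R_a\|\le\delta^2/2$.

The derivative of (\ref{edist}) along $V=\exp tW$ vanishes for every skew-Hermitian $W$. This means that $\tr(W\sum_aX_a)=0$, so $\sum_aX_a=0$. In the same way, taking $d_a=\exp tW$ with skew-Hermitian $W\in D_a$, we find $E_a(X_a)=0$. Thus (\ref{egauge}) holds.

Fix $a\ne b$ and put $Z=U_a^*U_b-I$, so that $\|Z\|=\|U_b-U_a\|\le2\delta$. We have
$$
P_i\,U_a^*U_b\,Q_j=y_{ij}P_iQ_j,\qquad y_{ij}=\frac{\ip{U_av_{ai}}{U_bv_{bj}}}{\ip{v_{ai}}{v_{bj}}} .
$$
Both sets of bases are unbiased, so $|y_{ij}|=1$. Since $I=\sum_{i,j}P_iQ_j$, it follows that
$$
Z=\sum_{i,j}(y_{ij}-1)P_iQ_j,\qquad \|Z\|^2=\frac1n\sum_{i,j}|y_{ij}-1|^2,
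$$
and
$$
\sigma_{ab}(Z)+Z^*=\sum_{i,j}(y_{ij}+\bar y_{ij}-2)\,Q_jP_i=-\sum_{i,j}|y_{ij}-1|^2\,Q_jP_i .
$$
Each $Q_jP_i$ has norm $1/\sqrt n$. Consequently,
\begin{equation}\label{eZ}
\|\sigma_{ab}(Z)+Z^*\|\le\sqrt n\,\|Z\|^2\le4\sqrt n\,\delta^2 .
\end{equation}

On the other hand, $Z=X_b-X_a+S$, where
$$
S=R_a+R_b+(U_a^*-I)(U_b-I),\qquad \|S\|\le2\delta^2 .
$$
Then $Z^*=X_a-X_b+S^*$, and so
$$
\sigma_{ab}(Z)+Z^*=-\Delta_{ab}+\sigma_{ab}(S)+S^* .
$$
Together with (\ref{eZ}) this gives $\|\Delta_{ab}\|\le4(\sqrt n+1)\delta^2$. By Proposition \ref{pest},
$$
\delta\le\max_a\|X_a\|+\tfrac12\delta^2\le\Bigl(4n(\sqrt n+1)+\tfrac12\Bigr)\delta^2\le8n^{3/2}\delta^2 .
$$
In view of (\ref{esmall}), this forces $\delta=0$.\epf

\begin{corollary}\label{cA}
There are fewer than $7^{2n^2(n+1)}$ Hermitian systems in $M_n$, up to unitary conjugacy. Each of them is unitarily conjugate to a system whose matrix entries are algebraic numbers.
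\end{corollary}

\pp The complete sets $\{v_{ai}\}$ form an algebraic subset $\mathcal V$ of $\mathbb{R}^s$, where $s=2n^2(n+1)$. It is defined by equations of degree at most $4$ with rational coefficients. By Theorem \ref{tsep}, the points of $\mathcal V$ which give systems in a fixed conjugacy class form an open subset of $\mathcal V$. These subsets partition $\mathcal V$, so each of them is a union of connected components.

By Milnor's theorem \cite{Mi}, an algebraic subset of $\mathbb{R}^s$ defined by equations of degree at most $k$ has at most $k(2k-1)^{s-1}$ connected components. With $k=4$ this gives the bound.

By the Tarski--Seidenberg principle \cite{BCR}, the points with algebraic coordinates are dense in $\mathcal V$. Hence each of our nonempty open subsets contains such a point.\epf

Any $n$ mutually unbiased bases of $\C^n$ extend to a complete set \cite{We}, so there are also only finitely many inequivalent sets of $n$ such bases. The same statement for $n-1$ bases is false: in $\C^4$ there is a continuous family of inequivalent triples \cite{BWB}.

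No deformations appear even if we leave the compact form.

\begin{theorem}\label{tcomplex}
Every system in $M_n$ which is sufficiently close to a given Hermitian system is conjugate to it by an invertible matrix. Thus a unitary decomposition of $\rsl(n)$ is isolated, up to conjugacy, among all orthogonal decompositions.
\end{theorem}

\pp All systems lie in the complex manifold of families $(g_aP_{ai}g_a^{-1})$, where $g_0,\ldots,g_n\in\mathrm{GL}_n(\C)$. They are c ut out by the holomorphic equations $\tr P_{ai}P_{bj}=1/n$, $a\ne b$. A tangent vector to this manifold at the given Hermitian system has the form $([X_a,P_{ai}])$ with $X_a\in M_n$. In the notation of Section 4, it satisfies the linearized equations when
$$
0=\tr([X_a,P_i]Q_j)+\tr(P_i[X_b,Q_j])=\tr\bigl((X_a-X_b)[P_i,Q_j]\bigr)
$$
for all $a\ne b$ and all $i,j$. By Lemma \ref{lfix}, we then have $\Delta_{ab}=0$ for all $a\ne b$.

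The tuples $(X+d_0,\ldots,X+d_n)$, with $X\in M_n$ and $d_a\in D_a$, satisfy the linearized equations and give the tangent vectors to the conjugacy class. Subtract from $(X_0,\ldots,X_n)$ its orthogonal projection onto the space of these tuples. The difference satisfies (\ref{egauge}), so it is zero by Proposition \ref{pest}. Hence every solution of the linearized equations is tangent to the conjugacy class.

Now choose a maximal subset of our equations whose differentials at the given point are linearly independent. Near that point they define a submanifold $\mathcal N$, which contains all nearby systems. Conjugation maps a neighborhood of $I$ in $\mathrm{GL}_n(\C)$ into $\mathcal N$, and we have just shown that its differential at $I$ is onto. So its image contains a neighborhood of the given point in $\mathcal N$.\epf

\section{Type ``C''}

Let $n=2m$, and let $J$ be an antiunitary operator on $\C^n$ with $J^2=-I$. Thus $\ip{Jx}{Jy}=\ip{y}{x}$ and $\ip{Jx}{y}=-\ip{Jy}{x}$. The compact algebra $\rsp(m)$ consists of the skew-Hermitian matrices commuting with $J$. Its complexification is
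$$
L=\{X\in M_n\mid JX^*J^{-1}=-X\}.
$$
For a unit vector $u$ we put $h_u=uu^*-(Ju)(Ju)^*$. Every Cartan subalgebra of $\rsp(m)$ is the real span of $\sqrt{-1}\,h_{u_1},\ldots,\sqrt{-1}\,h_{u_m}$ for some orthonormal basis $u_1,\ldots,u_m,Ju_1,\ldots,Ju_m$. An orthogonal decomposition has $2m+1=n+1$ components, and we choose such a basis for each of them.

\begin{lemma}\label{lC}
These $n+1$ bases are mutually unbiased.
\end{lemma}

\pp Let $\mathcal U$ be the set of the vectors $u_1,\ldots,u_m$ of all the components. The matrices $h_u/\sqrt2$, $u\in\mathcal U$, form an orthonormal basis of $L$.

Fix $v\in\mathcal U$. If $u\in\mathcal U$ belongs to another component, then
$$
0=\tr h_uh_v=2\bigl(|\ip{u}{v}|^2-|\ip{u}{Jv}|^2\bigr).
$$
So the four numbers $|\ip{u}{v}|^2$, $|\ip{u}{Jv}|^2$, $|\ip{Ju}{v}|^2$, $|\ip{Ju}{Jv}|^2$ have a common value $r_u$.

The matrix $Y=v(Jv)^*$ lies in $L$ and has norm $1$. Also
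$$
\tr h_uY=\ip{Jv}{u}\ip{u}{v}-\ip{Jv}{Ju}\ip{Ju}{v}=2\ip{Jv}{u}\ip{u}{v}.
$$
This is zero if $u$ belongs to the same component as $v$, and has absolute value $2r_u$ otherwise. Expanding $Y$ in our orthonormal basis of $L$, we obtain
$$
\sum r_u^2=\tfrac12 ,
$$
where $u$ runs over the $2m^2$ vectors of the other components.

Within each of these $2m$ components we have $\sum 2r_u=\|v\|^2=1$. So the $2m^2$ numbers $r_u$ add up to $m$, and
$$
\sum\Bigl(r_u-\frac1{2m}\Bigr)^2=\frac12-1+\frac12=0 .
$$
Hence $r_u=1/n$ for all these $u$.\epf

\begin{corollary}\label{cC}
The number of inequivalent orthogonal decompositions of $\rsp(m)$ is at most the number of Hermitian systems in $M_{2m}$ up to unitary conjugacy.
\end{corollary}

\pp By Lemma \ref{lC}, each decomposition gives a Hermitian system. We number it so that $JP_{ai}J^{-1}=P_{a,i+m}$ for $1\le i\le m$.

Suppose a unitary matrix $V$ conjugates one such system to another. Then so does $JVJ^{-1}$. The idempotents of a system span $M_n$, so $JVJ^{-1}=cV$ for a scalar $c$ with $|c|=1$. Choose $\lambda$ with $\lambda^2=c$. Then
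$$
J(\lambda V)J^{-1}=\bar\lambda cV=\lambda V .
$$
Thus conjugation by $\lambda V$ is an automorphism of $\rsp(m)$, and it takes the first decomposition to the second.\epf

\section{The remaining types}

\begin{lemma}\label{lrot}
If $\g$ has an orthogonal decomposition with a movable part, then it has continuum many inequivalent orthogonal decompositions.
\end{lemma}

\pp Let $U$ be the movable part, let $[X,U]\subset U$ with $X\ne0$, and let $\Gamma$ be the nontrivial one-parameter group $\{\exp(t\ad X)\}$. For $\gamma\in\Gamma$, apply $\gamma$ to the components inside $U$ and leave the others unchanged. Since $\gamma$ is an isometry preserving $U$, we obtain an orthogonal decomposition $\mathcal D_\gamma$.

Let $F_1$ be the group of automorphisms preserving each component of the original decomposition outside $U$. Let $F_2$ be the analogous group for the components inside $U$. Both are finite by Lemma \ref{lfinite}. If an automorphism $\varphi$ takes $\mathcal D_\gamma$ to $\mathcal D_{\gamma'}$ and preserves the numbering, then $\varphi\in F_1$ and $\gamma'^{-1}\varphi\gamma\in F_2$. So $\gamma'$ lies in the finite set $F_1\gamma F_2$.

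There are only finitely many ways to renumber the components. Hence each equivalence class contains $\mathcal D_\gamma$ for only finitely many $\gamma\in\Gamma$.\epf

Combining Corollaries \ref{cA} and \ref{cC} with Proposition \ref{pmov} and Lemma \ref{lrot}, we arrive at the main result.

\begin{theorem}\label{tmain}
Let $\g$ be a compact simple Lie algebra, and let $N(\g)$ be the number of equivalence classes of orthogonal decompositions of $\g$.
\begin{enumerate}
\item[{\rm (I)}] If $\g\cong\su(n)$, or if $\g\cong\rsp(m)$ and $n=2m$, then $N(\g)$ is finite and
$$
N(\g)<7^{2n^2(n+1)}.
$$
\item[{\rm (II)}] In all other cases $N(\g)$ is the cardinality of the continuum.
\end{enumerate}
\end{theorem}

The Hermitian structure is used in an essential way in Proposition \ref{pest}, where the flips must preserve a norm. Theorem \ref{tcomplex} therefore says nothing about decompositions of $\rsl(n)$ which are not conjugate to unitary ones. We do not know whether such decompositions exist, or whether their number is finite.

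\end{document}
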